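# Stein's effect for the error variance in linear models with i.i.d. errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of the error variance under Stein's loss in a linear model with an intercept, when the errors are independent and have a common unknown density. We show that the usual unbiased estimator is admissible if and only if all leverages of the design are equal. If two leverages differ, a single estimator improves on it for every error density with finite variance, at every sample size. If the leverages are equal, no improvement is possible even over i.i.d. scale mixtures of normals, but any upper bound on the kurtosis makes a uniform improvement possible again. For large designs and under a moment bound, we also give a closed-form dominating estimator whose gain is of the same order as in the normal theory.

## 1. Introduction

Consider the regression model
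$$
y=\alpha 1_n+X\beta+\sigma\epsilon, \tag{1.1}
$$
where $X$ is a fixed $n\times p$ matrix of rank $p\ge0$ with centered columns, and $m=n-p-1\ge1$. The errors $\epsilon_1,\dots,\epsilon_n$ are independent with a common unknown distribution $F$. We assume only that $F$ belongs to
$$
\mathcal F=\{\text{distributions on }\mathbb R\text{ with a density, mean }0\text{ and variance }1\}.
$$
Write $\mu=\alpha1_n+X\beta$, and let $Q$ be the orthogonal projection onto the residual space. Put
$$
q_i=Q_{ii},\qquad h_i=1-q_i,\qquad \bar h=\frac{p+1}{n},\qquad V=\sum_{i=1}^n(h_i-\bar h)^2 .
$$
The $h_i$ are the leverages. We call the design *balanced* if $V=0$. The one-sample problem is balanced, and a one-way layout is balanced exactly when its groups have equal sizes. Most regression designs are unbalanced.

We estimate $\sigma^2$ under Stein's loss (James and Stein, 1961),
$$
L(\delta,\sigma^2)=\delta/\sigma^2-\log(\delta/\sigma^2)-1,
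$$
and write $R(\delta)$ for the risk at $(\mu,\sigma^2,F)$. For every $F$, the best multiple of the residual sum of squares is the unbiased estimator
$$
\delta_U=\|Qy\|^2/m .
$$
The improved estimators below have the form $\delta=\phi(y)\delta_U$ with $\phi$ between two positive constants. For these, $R(\delta)=R(\delta_U)-\Delta(\delta)$, where
$$
\Delta(\delta)=E[(1-\phi)D+\log\phi],\qquad D=\delta_U/\sigma^2. \tag{1.2}
$$
The gain $\Delta(\delta)$ is finite even when $R(\delta_U)$ is not.

For normal errors and $p\ge1$, Stein (1964) showed that $\delta_U$ is dominated by $\min(\delta_U,T)$, where
$$
T=\|y-\bar y1_n\|^2/(n-1).
$$
Smooth improvements were given by Brewster and Zidek (1974), Strawderman (1974), Maruyama and Strawderman (2006) and Maruyama (2026); see Kubokawa (1999) for a review. Brown (1968) proved inadmissibility of the best equivariant scale estimator in general location-scale families, with an improvement that depends on the family. Maruyama and Strawderman (2013) found estimators that dominate $\delta_U$ simultaneously for all spherical scale mixtures of normals, and raised the question of how far such distributional robustness extends.

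A spherical error vector has independent components only if it is normal. So the spherical theory leaves open the standard setting of regression, in which the errors are i.i.d. with unknown shape. The nonparametric results we know of for i.i.d. errors concern squared error loss. For that loss, a constant multiple of the sample variance already dominates it (Yatracos, 2005), and Meeden, Ghosh and Vardeman (1985) construct admissible nonparametric estimators. Hsu (1938) and Atiqullah (1962) studied optimality of $\delta_U$ among quadratic unbiased estimators, where balance is a sufficient condition.

In this paper we settle the i.i.d. problem under Stein's loss, among all estimators and for all $n$ and $p$:

> $\delta_U$ is admissible over $\mathcal F$ if and only if the design is balanced.

We also show that the balanced case is a boundary phenomenon. For every design and every $\tau\in(0,1)$, one estimator dominates $\delta_U$ over
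$$
\mathcal F_\tau=\{F\in\mathcal F: E|\epsilon_1|\ge\tau\}.
$$
By Hölder's inequality, $\mathcal F_\tau$ contains every $F\in\mathcal F$ with $E\epsilon_1^4\le\tau^{-2}$.

Section 2 constructs the improved estimators. Section 3 proves admissibility for balanced designs and states the characterization. Section 4 gives a closed-form estimator with a substantial gain in large designs. Section 5 contains some comments, and the technical proofs are in the appendix.

## 2. An estimator that improves for all error distributions

We look for a weight function under which $\delta_U$ is biased upward, whatever the parameters and the error distribution. This is a randomized version of a relevant subset in the sense of Buehler (1959).

**Theorem 2.1.** *Suppose that either (a) the design is unbalanced and $\mathcal G=\mathcal F$, or (b) the design is arbitrary and $\mathcal G=\mathcal F_\tau$ with $\tau\in(0,1)$. Then there are a constant $c_*>0$ and a scale invariant function $g$ with $0<g\le1$ almost everywhere, depending only on $X$ and $\mathcal G$, such that*
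$$
E[\delta_U\,g(y)]\ge(1+c_*)\,\sigma^2E[g(y)] \tag{2.1}
$$
*for all $\alpha,\beta,\sigma^2$ and all $F\in\mathcal G$. The estimator*
$$
\delta^*=\Big(1-\frac{c_*}{1+c_*}\,g(y)\Big)\delta_U
$$
*has $\Delta(\delta^*)>0$ for all $\alpha,\beta,\sigma^2$ and all $F\in\mathcal G$.*

By scale invariance we take $\sigma=1$ in this section. Thus $y=\mu+\epsilon$, $D=\|Q\epsilon\|^2/m\le\|\epsilon\|^2$ and $ED=1$. For $s>0$ and $x\in\mathbb R^n$, put
$$
\ell_s=\min\{1,\sqrt{\delta_U}/s\},\qquad \Pi(x)=\prod_{i=1}^n(1+|x_i|),
$$
$$
\Omega(s)=\frac{1+E[\epsilon_1^2\min(|\epsilon_1|,s)]}{s},\qquad
e(s)=\frac{1+E[|\epsilon_1|\min(\epsilon_1^2,s^2)]}{s}.
$$
The function $\Omega$ is nonincreasing. Direct comparison and integration under the expectation give
$$
\frac1s\le e(s)\le\Omega(s)\le1+\frac1s,\qquad \int_t^\infty e(s)\frac{ds}{s}\le2\Omega(t). \tag{2.2}
$$

**Lemma 2.1.** *There are $c_0,C_0>0$, depending only on $n$, such that for all $F\in\mathcal F$ and $s\ge1/2$,*
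$$
\operatorname{Cov}(D,\ell_s)\ge c_0\Omega(s),\qquad
E[(1+\|\epsilon\|^2)\min(1,\|\epsilon\|/s)]\le C_0\Omega(s), \tag{2.3}
$$
*and for $s\ge1$ and $0<\gamma\le1$,*
$$
E\big[|1-D|\,1\{D<s^2\}\{\Pi(\gamma\epsilon/s)-1\}\big]\le C_0\gamma\,e(s). \tag{2.4}
$$

*Proof.* See Appendix A. ∎

Fix $\gamma=\min\{1,c_0/(8C_0)\}$. The weight $g$ is built from two scale invariant statistics. The first is $B(y)=\|Qy\|^2/\|y\|^2$. The second, for $A\ge2$, is
$$
H_A(y)=\int_0^\infty k\big(\Pi(\gamma y/s)\big)(1-\ell_s)\frac{ds}{s},
\qquad k(z)=\min\Big(z,\frac{A^2}{z}\Big)-\frac1z .
$$
It detects samples whose residuals are small compared with the coordinates of $y$. Which statistic is useful depends on
$$
\pi=\pi(\mu,F)=\sup_{\rho>0}P\{\rho\le\xi(\epsilon_1)\le2\rho\},\qquad \xi(x)=\max_i|\mu_i+x| .
$$
A small value of $\pi$ means that the observations are spread over many orders of magnitude.

**Lemma 2.2.** *Each $H_A$ is bounded, and the following hold.*

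*(i) $\operatorname{Cov}(D,-H_A)\ge-2c_0$ for all $A\ge2$, $\mu$ and $F\in\mathcal F$.*

*(ii) For every $M>0$ and $\pi_0>0$ there is $A\ge2$ such that $\operatorname{Cov}(D,-H_A)\ge M/(1+\|\mu\|)$ whenever $\pi(\mu,F)>\pi_0$.*

*Proof.* See Appendix B. ∎

**Lemma 2.3.** *For a fixed design, along any sequence of pairs $(\mu,F)$ with $\pi(\mu,F)\to0$,*
$$
E|\epsilon_1|\to0\qquad\text{and}\qquad \operatorname{Cov}(D,B)\to V/m .
$$

*Proof.* See Appendix C. ∎

*Proof of Theorem 2.1.* We first find a bounded scale invariant $f$ such that
$$
\operatorname{Cov}(D,f)\ge\frac1{1+\|\mu\|}\qquad\text{for all }\mu\text{ and all }F\in\mathcal G. \tag{2.5}
$$
In case (b), Lemma 2.3 shows that $\pi$ is bounded away from zero on $\mathcal G$. By Lemma 2.2(ii), we may take $f=-H_A$.

In case (a), Lemma 2.3 gives $\pi_0>0$ such that $\operatorname{Cov}(D,B)\ge V/(2m)$ whenever $\pi\le\pi_0$. Also, $B$ is at most the squared sine of the angle between $y$ and $\mu$, so
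$$
B\le\min\{1,\|\epsilon\|^2/\|\mu\|^2\}. \tag{2.6}
$$
Hence $\operatorname{Cov}(D,B)\ge-EB\ge-2n/(1+\|\mu\|)$ for all $\mu$ and $F$. Put $M_0=2m(1+2c_0)/V$, choose $A$ by Lemma 2.2(ii) with $M=1+2nM_0$, and let
$$
f=M_0B-H_A .
$$
If $\pi\le\pi_0$, then (2.5) follows from Lemma 2.2(i). If $\pi>\pi_0$, it follows from Lemma 2.2(ii).

After an increasing affine transformation, we have $0\le f\le1$ and $\operatorname{Cov}(D,f)\ge c_1/(1+\|\mu\|)$ for some $c_1>0$. For constants $\vartheta,\eta\in(0,1/2)$ to be chosen, define
$$
g=\tfrac12(1+\vartheta f)\,\ell,\qquad \ell=\min\Big\{1,\frac{\sqrt{\delta_U}}{\eta\|y\|}\Big\}.
$$
Put $s=\eta\|\mu\|$. We treat large and small $s$ separately.

Suppose that $s>1/2$, and let $t=\|\epsilon\|/\|\mu\|=\eta\|\epsilon\|/s$. Since $|\eta\|y\|-s|\le st$,
$$
|\ell-\ell_s|\le\min(1,t)\,1\{\sqrt D\le s(1+t)\}.
$$
Considering $t\le1$ and $t>1$ in turn, we get $D|\ell-\ell_s|\le4\eta\|\epsilon\|^2\min(1,\|\epsilon\|/s)$. Also $E|\ell-\ell_s|\le\eta\sqrt n/s$. By (2.2) and (2.3),
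$$
E[(1+D)|\ell-\ell_s|]\le C\eta\,\Omega(s),\qquad E[(1+D)\ell]\le C\Omega(s),
$$
where $C$ depends only on $n$. Therefore
$$
2E[(D-1)g]\ge(c_0-C\eta-C\vartheta)\Omega(s),\qquad Eg\le C\Omega(s).
$$
Fix $\vartheta\le c_0/(4C)$ and require $\eta\le c_0/(4C)$. Then $E[(D-1)g]\ge\{c_0/(4C)\}Eg$.

Suppose next that $s\le1/2$, so that $1+\|\mu\|\le1/\eta$. We have
$$
2E[(D-1)g]=\vartheta\operatorname{Cov}(D,f)-E[(D-1)(1+\vartheta f)(1-\ell)].
$$
The last integrand is positive only if $1<D<\eta^2\|y\|^2$. On that event $\eta\|\epsilon\|>1/2\ge\eta\|\mu\|$, and hence $D\le4\eta^2\|\epsilon\|^2$. Thus
$$
2E[(D-1)g]\ge\vartheta c_1\eta-8n\eta^2 .
$$
If also $\eta\le\vartheta c_1/(16n)$, then $E[(D-1)g]\ge\vartheta c_1\eta/4\ge(\vartheta c_1\eta/4)Eg$. This proves (2.1).

Finally, concavity of the logarithm gives $\log\{1-c_*g/(1+c_*)\}\ge-g\log(1+c_*)$. By (1.2) and (2.1),
$$
\Delta(\delta^*)\ge\{c_*-\log(1+c_*)\}Eg>0. \qquad ∎
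$$

**Remark 2.1.** Lemma 2.3 explains the role of the leverages. When $\pi$ is small, one observation dominates the sample, and $B$ is close to the corresponding $q_i$. The index of that observation is uniform under the model, but has probabilities close to $q_i/m$ under the model weighted by $D$. These two distributions differ exactly when the design is unbalanced.

## 3. Admissibility

We now show that no estimator improves on $\delta_U$ over $\mathcal F$ in a balanced design. A small class of symmetric unimodal error densities is enough to prove this. Since the loss is convex, it suffices to consider nonrandomized estimators.

**Theorem 3.1.** *Let the design be balanced. Suppose that $R(\delta)\le R(\delta_U)$ for all $\alpha,\beta,\sigma^2$ and all $F\in\mathcal F$ that are finite mixtures of centered normal distributions. Then $\delta=\delta_U$ almost everywhere.*

*Proof.* Put $\psi=\log(\delta/\delta_U)$. We show that the mixtures force $E\psi\ge0$ at the standard normal model, while the normal models force $E\psi<0$ there unless $\psi=0$. The letter $C$ denotes constants depending only on the design.

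*Step 1: uniform bounds.* For $\lambda\in(0,\infty)^n$, let $E_\lambda$ denote expectation when $y_i=\lambda_iZ_i$ with independent standard normal $Z_i$. Define
$$
v(\lambda)=\frac1n\sum_i\lambda_i^2,\qquad D_\lambda=\frac{\delta_U}{v(\lambda)},\qquad
a(\lambda)=E_\lambda\psi,\qquad b(\lambda)=E_\lambda[D_\lambda e^\psi].
$$
Since $q_i=m/n$, we have $E_\lambda D_\lambda=1$. Moreover,
$$
E_\lambda(\log D_\lambda)^2\le C. \tag{3.1}
$$
Indeed, $D_\lambda\le n\|Z\|^2$. In the other direction, $m\delta_U\ge(Qy)_i^2$, and if $\lambda_i$ is the largest coordinate then $(Qy)_i$ is centered normal with variance at least $v(\lambda)/n^2$.

Let $G$ be a finitely supported distribution on $(0,\infty)$, and let $\Lambda$ have i.i.d. coordinates with law $G$. The model $y_i=\Lambda_iZ_i$ is one of those in the theorem, with $\mu=0$ and $\sigma^2=E_Gv(\Lambda)$. In it $\delta_U$ has finite risk by (3.1), and so does $\delta$. Thus $a$ and $b$ are finite everywhere, and the risk inequality reads
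$$
\frac{E_G[v(\Lambda)b(\Lambda)]}{E_Gv(\Lambda)}\le1+\Phi(G),\qquad \Phi(G)=E_Ga(\Lambda). \tag{3.2}
$$

Jensen's inequality and (3.1) give $a\le\log b+C$. Given $\lambda$, let $\lambda^*$ maximize $b$ over the finite set $\{\lambda_1,\dots,\lambda_n\}^n$. Take $G$ to be the empirical distribution of the coordinates of $\lambda^*$. Then $E_Gv(\Lambda)=v(\lambda^*)$ and $P(\Lambda=\lambda^*)\ge n^{-n}$, so (3.2) gives
$$
n^{-n}b(\lambda^*)\le C+\log b(\lambda^*).
$$
Hence $b$ is uniformly bounded. Since $\psi^+\le\log^+(D_\lambda e^\psi)+|\log D_\lambda|$, so is $E_\lambda\psi^+$.

By (3.2), $\Phi(G)\ge-1$ for every $G$. Applying this to the empirical distribution of the coordinates of $\lambda$, and using $a\le C$, we get $a(\lambda)\ge-C$. Comparing the normal densities at $\lambda$ and $2\lambda$, we conclude that
$$
E_\lambda|\psi|\le C,\qquad E_\lambda[\|Z\|^2|\psi|]\le C\,E_{2\lambda}|\psi|\le C. \tag{3.3}
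$$
In particular, $a$ is bounded and smooth.

*Step 2: $\Phi(G)\ge0$ for every $G$.* Let $\Lambda^{i,t}$ be $\Lambda$ with its $i$th coordinate replaced by $t$, and put
$$
\Psi_G(t)=\frac1n\sum_iE_Ga(\Lambda^{i,t}).
$$
Write $[t]$ for the point mass at $t$. Apply (3.2) to $(1-1/t)G+[t]/t$, whose second moment is $t+O(1)$ as $t\to\infty$. On the left, keep only the terms in which exactly one coordinate equals $t$. For these terms $v\ge t^2/n$, so
$$
\limsup_{t\to\infty}\frac1n\sum_iE_Gb(\Lambda^{i,t})\le1+\Phi(G). \tag{3.4}
$$

At $\lambda=\Lambda^{i,t}$, balance gives $|D_\lambda-Z_i^2|\le o(1)\|Z\|^2$. Differentiating the normal density gives $E_\lambda[Z_i^2\psi]=\partial(\lambda_ia)/\partial\lambda_i$. By Jensen's inequality and (3.3),
$$
\log b(\lambda)\ge E_\lambda[D_\lambda\psi]=\frac{\partial}{\partial t}\{t\,a(\Lambda^{i,t})\}+o(1).
$$
Averaging, and using (3.4) and Jensen's inequality again, we get $\limsup(t\Psi_G)'\le\log\{1+\Phi(G)\}$. Integration in $t$ yields
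$$
\limsup_{t\to\infty}\Psi_G(t)\le\log\{1+\Phi(G)\}. \tag{3.5}
$$
Since $\Psi_G$ is bounded, this also shows that $\Phi(G)>-1$.

Suppose that $\iota=\inf_G\Phi(G)<0$, and take any $G$ with $\Phi(G)\le\iota/2$. We have $\log(1+x)\le x-x^2/2$ for $-1<x\le0$. So by (3.5) there is $t$ with $\Psi_G(t)\le\Phi(G)-\iota^2/9$. As $a$ is bounded, for $0<w<1$,
$$
\iota\le\Phi\big((1-w)G+w[t]\big)\le\Phi(G)-nw\iota^2/9+Cw^2 .
$$
Letting $\Phi(G)\downarrow\iota$ and then taking $w$ small gives a contradiction. Hence $\Phi\ge0$, and in particular $a(1_n)\ge0$.

*Step 3: the normal models.* We use a differential inequality in the spirit of Hodges and Lehmann (1951). For $0<s\le1$, let $E^s$ denote expectation under $y\sim N_n(0,I-Q+sQ)$. This is the average of the normal models with $\sigma^2=s$ over $\mu\sim N_n(0,(1-s)(I-Q))$. Under it, $D=\delta_U/s$ is distributed as $\chi_m^2/m$.

Averaging the risk inequality shows that $E^sL(\delta,s)\le C$. Hence $E^s[De^\psi]$, $E^s|\psi|$ and $E^s(\psi^+)^2$ are bounded uniformly in $s$, and
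$$
E^s[D(e^\psi-1)-\psi]\le0 .
$$
The function $u(s)=E^s\psi$ is bounded and continuous on $(0,1]$. On $(0,1)$ it satisfies $su'(s)=(m/2)E^s[(D-1)\psi]$. Therefore
$$
r(s):=E^s[D(e^\psi-1-\psi)]\le-\frac2m\,su'(s),
$$
and for $0<s_0<1$,
$$
u(1)+\frac m2\int_{s_0}^1r(s)\frac{ds}{s}\le u(s_0). \tag{3.6}
$$

Since $r\ge0$ and $u$ is bounded, the integral converges as $s_0\to0$. So $r(s_j)\to0$ along some sequence $s_j\to0$. Along this sequence $\psi\to0$ in probability, because $D>0$ has a fixed distribution. The bound on $E^s(\psi^+)^2$ then gives $\limsup u(s_j)\le0$.

But $u(1)=a(1_n)\ge0$ by Step 2. So (3.6) forces $r(s)=0$ for almost every $s$, and hence $\psi=0$ almost everywhere. ∎

Theorems 2.1 and 3.1 together give the main result.

**Theorem 3.2.** *In the model (1.1) with unknown $F\in\mathcal F$, the estimator $\delta_U$ is admissible under Stein's loss if and only if $h_1=\dots=h_n$. For every design and every $\tau\in(0,1)$, it is inadmissible when $F$ is restricted to $\mathcal F_\tau$.*

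**Remark 3.1.** Taking $p=0$, the sample variance is admissible under Stein's loss for a sample of any size $n\ge2$ from an unknown density with finite variance. It becomes inadmissible once any bound on the kurtosis is imposed that some such density satisfies with finite risk.

**Remark 3.2.** Maruyama and Strawderman (2013) obtain domination over normal scale mixtures in which all errors share one random scale. Theorem 3.1 shows that, in a balanced design, no estimator achieves this when each error has its own independent scale.

## 4. A closed-form estimator for large designs

The gain guaranteed by Theorem 2.1 may be very small. When $p$ is comparable to $n$, a large gain is available under a moment bound. Put $\omega=(p+1)/m$, and for $0<c<1$ define
$$
\delta_c=\frac12\left\{\delta_U+T-\sqrt{(\delta_U-T)^2+\frac{c\,\omega}{n}\,\delta_U^2}\right\}. \tag{4.1}
$$
This is $\delta_U$ times a function of the coefficient of determination. At $c=0$ it reduces to Stein's estimator $\min(\delta_U,T)$.

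**Theorem 4.1.** *Fix $0<c<1$, $0<\theta<1/2$ and $K<\infty$. Consider designs and distributions $F\in\mathcal F$ such that*
$$
\theta\le\bar h\le1-\theta,\qquad V\le\tfrac12n\bar h(1-\bar h),\qquad E\epsilon_1^{10}\le K. \tag{4.2}
$$
*There is $n_0=n_0(c,\theta,K)$ such that, for $n\ge n_0$, we have $\Delta(\delta_c)>0$ for all $\alpha,\beta,\sigma^2$ and all such designs and distributions. At $\beta=0$, uniformly under (4.2),*
$$
n\Delta(\delta_c)\ge(2-c)\,\omega/8-o(1).
$$
*For normal errors and $\beta=0$,*
$$
\Delta(\delta_c)/R(\delta_U)=(1/2-c/8)\,\bar h+o(1).
$$

*Proof.* See Appendix D. ∎

**Remark 4.1.** The condition on $V$ holds for balanced designs, and whenever all leverages are at most $1/2$. For $n\ge n_0$ the domination is exact at every signal strength. With normal errors, $\beta=0$ and $p/n\to1/2$, the relative reduction in risk approaches 25% for small $c$, which is the limiting reduction for Stein's estimator.

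## 5. Concluding Remarks

We have determined when the usual estimator of the error variance can be improved in a linear model with an intercept and i.i.d. errors. In an unbalanced design, finite variance is enough. In a balanced design, the only obstruction comes from standardized error distributions that collapse to zero in probability, and it disappears once $E|\epsilon_1|$ is bounded away from zero.

The estimator $\delta^*$ is constructed to establish inadmissibility, and we have not optimized its constants. Like Stein's one-sample estimator, it depends on the choice of origin for $y$. The estimator $\delta_c$ is simple and location invariant, but we have no numerical value for $n_0$. We do not claim that either estimator is admissible. Whether a generalized Bayes estimator can have the same robustness is an open question.

## Appendix A. Proof of Lemma 2.1

Here $c$ and $C$ are positive constants depending only on $n$.

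If all errors lie in an interval of length $l$, then $D\le nl^2$, because $Q1_n=0$. We have $P(|\epsilon_1|\le2)\ge3/4$. Covering $[-2,2]$ by intervals of length $1/(4\sqrt n)$ therefore gives $P(D\le1/16)\ge c$.

Let $(D',\ell_s')$ be an independent copy of $(D,\ell_s)$. Since $\ell_s$ is nondecreasing in $D$, and $s\ge1/2$,
$$
\operatorname{Cov}(D,\ell_s)\ge E[(D-D')(\ell_s-\ell_s');\,D'\le\tfrac1{16},\,D\ge\tfrac14]
\ge\frac cs\,E[D\min(\sqrt D,s);\,D\ge\tfrac14].
$$
The last expectation is at least $3/8$, and the corresponding expectation over $\{D<1/4\}$ is at most $1/8$. Hence
$$
\operatorname{Cov}(D,\ell_s)\ge\frac cs\,\{1+E[D\min(\sqrt D,s)]\}.
$$

Choose $i$ with $q_i\ge1/n$. The event $\{\sum_{j\ne i}\epsilon_j^2\le2n\}$ is independent of $\epsilon_i$ and has probability at least $1/2$. On this event, $|\epsilon_i|\ge3n$ implies
$$
\|Q\epsilon\|\ge|\epsilon_i|/\sqrt n-\sqrt{2n}\ge|\epsilon_i|/(2\sqrt n).
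$$
Thus $E[\epsilon_i^2\min(|\epsilon_i|,s)]\le C\{1+E[D\min(\sqrt D,s)]\}$. This proves the first part of (2.3). The second part follows from $E\|\epsilon\|\le\sqrt n$ and
$$
\|\epsilon\|^2\min(\|\epsilon\|,s)\le n^{3/2}\sum_i\epsilon_i^2\min(|\epsilon_i|,s).
$$

For (2.4), use
$$
|1-D|1\{D<s^2\}\le1+\sum_j\min(\epsilon_j^2,s^2),\qquad
\Pi(\gamma\epsilon/s)-1\le\frac\gamma s\sum_{I\ne\emptyset}\prod_{i\in I}|\epsilon_i| ,
$$
where $I$ runs over subsets of $\{1,\dots,n\}$. Multiply out. By independence and $E|\epsilon_1|\le E\epsilon_1^2=1$, each term has expectation at most $\gamma e(s)$. ∎

## Appendix B. Proof of Lemma 2.2

If $\sum|y_i|=1$, then $1+\gamma/s\le\Pi(\gamma y/s)\le e^{\gamma/s}$. Also $0\le k(z)\le\min\{2(z-1),A^2/z\}$ for $z\ge1$. So $H_A$ is bounded, by scale invariance. Fubini's theorem gives
$$
\operatorname{Cov}(D,-H_A)=\int_0^\infty J(s)\frac{ds}s,\qquad
J(s)=E[(1-D)(1-\ell_s)k(Z_s)],
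$$
where $Z_s=\Pi(\gamma y/s)$. For $s\le1$ the quantity inside this expectation is nonnegative, because $\ell_s<1$ implies $D<1$.

*The range $s\ge1$.* Put $z_s=\Pi(\gamma\mu/s)$ and $\bar k(z)=\min(z,A^2/z)$. Both $Z_s/z_s$ and its reciprocal are at most $\Pi(\gamma\epsilon/s)$. The logarithms of $\bar k(z)$ and $1/z$ are 1-Lipschitz functions of $\log z$, and $1/z\le\bar k(z)$. Hence
$$
|k(Z_s)-k(z_s)|\le2\bar k(z_s)\{\Pi(\gamma\epsilon/s)-1\}.
$$
Since $E[(1-D)(1-\ell_s)]=\operatorname{Cov}(D,\ell_s)$, Lemma 2.1 and the choice of $\gamma$ give
$$
J(s)\ge c_0k(z_s)\Omega(s)-\tfrac14c_0\bar k(z_s)e(s).
$$

Let $t=\inf\{s\ge1:z_s\le2\}$, so that $1\le t\le2\sqrt n(1+\|\mu\|)$. For $z\ge2$ we have $k(z)\ge\frac34\bar k(z)$. Therefore
$$
J(s)\ge\tfrac12c_0\bar k(z_s)\Omega(t)\quad(1\le s<t),\qquad
J(s)\ge-\tfrac12c_0e(s)\quad(s\ge t).
$$
Since $0\le-d\log z_s/d\log s\le n$,
$$
\int_1^t\bar k(z_s)\frac{ds}s\ge\frac{\{\min(z_1,A)-2\}_+}{n}.
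$$
Together with (2.2), these bounds give
$$
\operatorname{Cov}(D,-H_A)\ge\int_0^1J(s)\frac{ds}s+\frac{c_0}2\,\Omega(t)\left[\frac{\{\min(z_1,A)-2\}_+}{n}-2\right]. \tag{B.1}
$$

Part (i) follows because $\Omega(t)\le2$. Next, $z_1\ge\gamma\|\mu\|$ and $\Omega(t)\ge1/t$. So there is $r_0=r_0(M,n)$ such that (ii) holds whenever $\|\mu\|\ge r_0$ and $A\ge\gamma r_0$. It remains to show that, for large $A$, the integral in (B.1) exceeds $M+2c_0$ whenever $\|\mu\|<r_0$ and $\pi>\pi_0$.

*The range $s<1$.* Choose $\rho$ with $P\{\rho\le\xi(\epsilon_1)\le2\rho\}>\pi_0$. Markov's inequality gives $\rho\le(r_0+1)/\pi_0$. Take
$$
N\ge\max\{4/\gamma,\ 2(r_0+1)/\pi_0\},\qquad A\ge(1+6N)^n ,
$$
and let $s\in[\rho/(2N),\rho/N]$. Then $s\le1/2$. Below, $c$ and $C$ depend only on $n$.

Partition the line into intervals of length $l=s/(2\sqrt n)$, and keep those that meet $\{x:\rho\le\xi(x)\le2\rho\}$. There are at most $CN$ of these. For each such interval $I$, let $d_I$ be its distance from $\{-\mu_1,\dots,-\mu_n\}$, and put $w_I=1+\gamma d_I/s$. For each integer $j\ge0$, at most $4n$ intervals have $jl\le d_I<(j+1)l$. Hence
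$$
\sum_Iw_I^{-1}\le C\log N .
$$

If all $n$ errors fall in $I$, then
$$
\sqrt D\le s/2,\qquad \rho/2\le\max_i|y_i|\le3\rho,\qquad \min_i|y_i|\ge d_I .
$$
It follows that $2\le(\gamma N/2)w_I^{n-1}\le Z_s\le A$, and so $k(Z_s)\ge\frac34Z_s$. These events are disjoint for different $I$, which gives
$$
J(s)\ge cN\sum_IF(I)^nw_I^{n-1}.
$$
By Hölder's inequality,
$$
\pi_0^n\le\Big(\sum_IF(I)\Big)^n\le\Big(\sum_IF(I)^nw_I^{n-1}\Big)\Big(\sum_Iw_I^{-1}\Big)^{n-1}.
$$
Integrating over $s\in[\rho/(2N),\rho/N]$, we obtain
$$
\int_0^1J(s)\frac{ds}s\ge\frac{c\,\pi_0^nN}{(\log N)^{n-1}}.
$$
This exceeds $M+2c_0$ when $N$ is large, and (ii) follows. ∎

## Appendix C. Proof of Lemma 2.3

Write $\xi_i=\xi(\epsilon_i)$ and $v^2=E\xi_1^2$. For any integer $j\ge1$, we have $P(2^{-j}v\le\xi_1\le2^jv)\le2j\pi$. Splitting the expectation into three ranges gives
$$
E\xi_1\le v\{2^{1-j}+(2j\pi)^{1/2}\}.
$$
Thus $E\xi_1/v\to0$. Since $\xi$ is 1-Lipschitz, $v^2\le1+(E\xi_1)^2$, and so $E\xi_1\to0$. Now $|\mu_i|\le E|\mu_i+\epsilon_1|\le E\xi_1$. Therefore $\mu\to0$ and $E|\epsilon_1|\to0$.

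Let $d$ be half the range of the $\mu_i$. Then $\xi_i\ge d$ and $\xi_i-2d\le|y_i|\le\xi_i$. For each fixed $j$ and $i\ne i'$,
$$
P(\xi_i\le2^jd)\le j\pi,\qquad P(2^{-j}\le\xi_i/\xi_{i'}\le2^j)\le2j\pi .
$$
Let $I$ be the index of the largest $\xi_i$. It is almost surely unique and is uniformly distributed. The preceding bounds show that $|y_I|/\|y\|\to1$ in probability. Hence $B-q_I\to0$ in probability, and $EB\to m/n$.

Next,
$$
E\Big|D-\frac1m\sum_iq_i\epsilon_i^2\Big|\le n^2(E|\epsilon_1|)^2\to0 .
$$
Under the probability measure $\epsilon_i^2\,dP$, the event $\{|\epsilon_i|\le1\}$ has probability at most $E|\epsilon_1|\to0$. The other errors keep their distribution and tend to zero in probability. Since $\mu\to0$, it follows that $E[\epsilon_i^2B]\to q_i$. Consequently,
$$
\operatorname{Cov}(D,B)\to\frac1m\sum_iq_i^2-\frac mn=\frac Vm. \qquad ∎
$$

## Appendix D. Proof of Theorem 4.1

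Take $\alpha=0$ and $\sigma=1$. Constants $C$ depend only on $c,\theta,K$, and $\|\cdot\|_5$ is the $L^5$ norm. Put
$$
a=\frac{\|\mu\|^2}{n-1},\qquad Y=T-(1+a)D,\qquad x=\frac TD-1=a+\frac YD,\qquad b^2=c\omega .
$$
Then $EY=0$ and $\delta_c=(1-g)D$, where
$$
g=G(x)=\tfrac12\big\{(x^2+b^2/n)^{1/2}-x\big\}.
$$
Since $x\ge-\bar h$, we have $0<g\le1-\theta/2$ for large $n$. By (1.2),
$$
\Delta=E[(D-1)g]-E\varphi(g),\qquad
0\le\varphi(g):=-\log(1-g)-g\le\frac{g^2}{2(1-g)}. \tag{D.1}
$$

*Moments.* For independent standardized variables with tenth moments at most $K$, the inequalities of Whittle (1960) give
$$
\|\epsilon'A\epsilon-\operatorname{tr}A\|_5\le C(\operatorname{tr}A^2)^{1/2},\qquad \|\mu'\epsilon\|_5\le C\|\mu\|
$$
for symmetric $A$. Hence
$$
\|D-1\|_5\le Cn^{-1/2},\qquad \|Y\|_5\le C(1+a)n^{-1/2}. \tag{D.2}
$$
Also $g\le x^-+b/(2\sqrt n)$ and $x^-\le2|Y|+2|D-1|$. Therefore
$$
\|g\|_5\le Cn^{-1/2}\qquad\text{if }a\le1. \tag{D.3}
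$$

Let $T_0$ be the sample variance of the errors, so that $T=T_0+a+2\mu'\epsilon/(n-1)$. Put $w=\operatorname{Var}\epsilon_1^2$ and $\kappa=E\epsilon_1^3$; then $\kappa^2\le w$. Let
$$
S=\sum_{i\ne j}Q_{ij}^2=n\bar h(1-\bar h)-V .
$$
By (4.2), $S\ge V$ and $S/m^2\ge\omega/(2n)$. The covariance formula for quadratic forms gives
$$
\operatorname{Var}D=\frac wn+\frac{wV+2S}{m^2},\qquad
\operatorname{Cov}(D,T_0)=\operatorname{Var}T_0=\frac wn+\frac2{n(n-1)} .
$$
Thus $T_0$ and $T_0-D$ are uncorrelated, and
$$
\nu_n^2:=n\operatorname{Var}(T_0-D)\ge\omega-o(1). \tag{D.4}
$$
For normal errors, $\nu_n^2=2\omega+o(1)$.

Since $\sum\mu_i=0$, we have $|\operatorname{Cov}(D,\mu'\epsilon)|=|\kappa\sum q_i\mu_i|/m\le\sqrt{wV}\,\|\mu\|/m$. Minimizing over $\sqrt{aw}$ and using $V\le S$, we get
$$
\begin{aligned}
-E[(D-1)Y]&\ge\frac{2(1+a)S}{m^2}+\frac{aw}n-\frac{2\sqrt{awV}}{m\sqrt{n-1}}-\frac2{n(n-1)}\\
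&\ge\frac{(1+a)\omega}{2n}-\frac C{n^2}.
\end{aligned} \tag{D.5}
$$

It suffices to show that every sequence of models satisfying (4.2), with $n\to\infty$, has a subsequence along which $\Delta>0$. We may assume that $\omega$, $w$ and $\nu_n^2$ converge, and that $\sqrt n\,a$ converges in $[0,\infty]$.

*Case 1: $\sqrt n\,a\to\zeta<\infty$.* We first check that $n^{-1/2}(\epsilon'A\epsilon-\operatorname{tr}A)$ is asymptotically normal if $A$ is symmetric with bounded operator norm and the variance converges. Let $\tilde A$ be the strictly lower triangular part of $A$. Splitting it into dyadic blocks gives $\|\tilde A\|\le C\log n$.

The centered quadratic form is the sum of the martingale differences $A_{ii}(\epsilon_i^2-1)+2\epsilon_i(\tilde A\epsilon)_i$, which have bounded fourth moments. The sum of their conditional variances is
$$
w\sum_iA_{ii}^2+4\kappa\sum_iA_{ii}(\tilde A\epsilon)_i+4\|\tilde A\epsilon\|^2 ,
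$$
and this has variance $O(n\log^4n)=o(n^2)$. The martingale central limit theorem therefore applies (Hall and Heyde, 1980, Corollary 3.1).

Hence $\sqrt n(T_0-1,\,T_0-D)$ converges to a pair $(W_0,W)$ of independent centered normal variables, with $\operatorname{Var}W=\nu^2=\lim\nu_n^2$. It follows that, jointly, $\sqrt n(D-1)\to W_0-W$ and $\sqrt n\,x\to Z=\zeta+W$.

Write $b$ also for its limit, so that $b^2<\nu^2$ by (D.4). Put $\Gamma(z)=\{(z^2+b^2)^{1/2}-z\}/2$. The bounds (D.2) and (D.3) give uniform integrability in (D.1). With normal integration by parts,
$$
\begin{aligned}
n\Delta&\to E\big[-(Z-\zeta)\Gamma(Z)-\tfrac12\Gamma(Z)^2\big]\\
&=E\left[\frac{\Gamma(Z)\{2\nu^2-b^2/4-\Gamma(Z)^2\}}{2(Z^2+b^2)^{1/2}}\right].
\end{aligned} \tag{D.6}
$$
Here we used $\Gamma'=-\Gamma/(z^2+b^2)^{1/2}$ and $\Gamma^2+z\Gamma=b^2/4$. This is the problem of estimating a nonnegative normal mean, which Rukhin and Ananda (1992) identified as the limit for normal errors.

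At $\zeta=0$, symmetry shows that the limit in (D.6) equals $\nu^2/4-b^2/8>0$. The last integrand changes sign once, from negative to positive, because $\Gamma$ is decreasing. By the monotone likelihood ratio of the normal family, the limit is positive for every $\zeta\ge0$.

The value $\nu^2/4-b^2/8$ and (D.4) also give both assertions about $\beta=0$, since $R(\delta_U)\sim1/m$ for normal errors.

*Case 2: $\sqrt n\,a\to\infty$.* Put
$$
\zeta_n=\frac{\sqrt n\,a}{1+a}\to\infty,\qquad
\lambda_n=\frac{1+a}{n^2a^2}=\frac1{n(1+a)\zeta_n^2}.
$$
Let $\mathcal E=\{|D-1|\le1/2,\ |Y|\le a/4\}$. By (D.2), $P(\mathcal E^c)\le C\zeta_n^{-5}$. For $z>0$,
$$
G(z)\le\frac{b^2}{4nz},\qquad 0<G''(z)\le\frac{b^2}{2nz^3},
$$
and $-G'(a)\sim b^2/(4na^2)$. On $\mathcal E$ we have $x\ge a/2$, so Taylor's formula gives
$$
|g-G(a)-G'(a)Y|\le C\left\{\frac{|Y||D-1|}{na^2}+\frac{Y^2}{na^3}\right\}.
$$
By (D.2), the expectation of $|D-1|$ times the right side is $O(\lambda_n/\zeta_n)$.

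On the complement we claim that
$$
\big\|\{g+G(a)+|G'(a)Y|\}1_{\mathcal E^c}\big\|_5\le\frac C{\sqrt n(1+a)}. \tag{D.7}
$$
For the last two terms this follows from (D.2) and the bounds on $G$ and $G'$. For $g$ with $a\le1$ it follows from (D.3). For $a>1$, apply (2.6) to the centered data to get
$$
g\le\frac C{1+x}=\frac{CD}T\le\frac{C\|\epsilon\|^2}{na}.
$$
Then use $P(\mathcal E^c)^{1/5}\le Cn^{-1/2}$ and $\big\|\,\|\epsilon\|^2/n-1\big\|_5\le Cn^{-1/2}$. This proves (D.7).

By Hölder's inequality, the contribution of $\mathcal E^c$ to the Taylor error and to $E\varphi(g)$ is at most
$$
\frac{C\,P(\mathcal E^c)^{3/5}}{n(1+a)}=O(\lambda_n/\zeta_n).
$$
Using (D.5), we obtain
$$
E[(D-1)g]=G'(a)E[(D-1)Y]+o(\lambda_n)\ge\{b^2\omega/8-o(1)\}\lambda_n .
$$
On $\mathcal E$ we have $g\le b^2/(2na)\to0$, so $E\varphi(g)\le\{b^4/8+o(1)\}\lambda_n$. Hence
$$
\Delta\ge\{c(1-c)\omega^2/8-o(1)\}\lambda_n ,
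$$
which is positive for large $n$. ∎
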